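\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\Cost}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\phipl}{\varphi^{\operatorname{pl}}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\LINK}{\mathsf{LINK}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Sharp Exponent for Parametric Shortest Paths\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

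\begin{document}
\maketitle

\begin{abstract}
Let the edge weights of an $n$-vertex graph be linear functions of a parameter $\lambda$. Gajjar \& Radhakrishnan (2019) constructed planar graphs, with $O((\log n)^3)$-bit coefficients, in which the cost of the shortest $s$-$t$ path has $n^{\Omega(\log n)}$ linear pieces. Gusfield (1980) showed that no graph has more than $n^{\log n+O(1)}$ pieces. We determine the constant in the exponent: the maximum number of pieces in a planar graph is $n^{(1/6+o(1))\log_2 n}$. This bound is attained with integer coefficients of $O((\log n)^2)$ bits, which is the smallest possible order.

The upper bound does not need the graph to be acyclic, and it holds for all graphs that exclude a fixed minor. For planar graphs of treewidth at most $n^{\alpha}$, where $0<\alpha\le 1/3$, the constant $1/6$ is replaced by $\alpha-\frac32\alpha^2$, and this too is sharp.
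\end{abstract}

\section{Introduction}

An instance of the \emph{parametric shortest path problem} is a directed acyclic graph $G$ with a source $s$, a sink $t$, and a weight $w_e(\lambda)=a_e\lambda+b_e$ on each edge $e$. The distance from $s$ to $t$,
\[
\Cost(\lambda)=\min_{P}\ \sum_{e\in P}w_e(\lambda),
\]
is a concave piece-wise linear function of $\lambda$. We write $\varphi(G)$ for its number of pieces. Let $\phipl(n,\beta)$ be the maximum of $\varphi(G)$ over planar instances on $n$ vertices whose coefficients are integers of absolute value less than $2^{\beta}$. When $\beta=\infty$, arbitrary real coefficients are allowed. Graphs have no loops or parallel edges, and logarithms are to the base $2$. We prove the following.

\begin{Theorem}[Main result, the parametric complexity of planar graphs]\label{thm:main}
For every $\beta\ge\frac25(\log n)^2$, including $\beta=\infty$,
\[
\phipl(n,\beta)=n^{\left(\frac16+o(1)\right)\log n}.
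\]
More precisely, $n^{\frac16\log n-O(\log\log n)}\le\phipl(n,\beta)\le n^{\frac16\log n+O((\log n)^{2/3})}$.
\end{Theorem}

Earlier work located the exponent up to a constant factor. Carstensen~\cite{Car} constructed graphs with $n^{\Omega(\log n)}$ pieces, and Mulmuley \& Shah~\cite{MS} achieved this with coefficients of $O((\log n)^3)$ bits. Nikolova~\cite{Nik} conjectured that planar graphs have only polynomially many pieces. Gajjar \& Radhakrishnan~\cite{GR} refuted the conjecture by proving $\phipl(n,O((\log n)^3))=n^{\Omega(\log n)}$. Their calculation, which is not optimized, gives the constant $1/64$ in the exponent. In the other direction, Gusfield's bound $n^{\log n+O(1)}$~\cite{Gus} holds for all graphs and gives the constant $1$. Theorem~\ref{thm:main} closes this gap from both sides, and it saves a factor of $\log n$ in the bit length.

Our proof gives a more general statement, for which we extend the definition of $\varphi$. If $G$ has directed cycles, then the values of $\lambda$ at which no cycle has negative weight form an interval, and $\varphi(G)$ counts the pieces of $\Cost$ on this interval. An undirected edge stands for two opposite edges of equal weight. Planarity, minors and treewidth always refer to the underlying undirected graph.

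\begin{Theorem}[Cycles, excluded minors and treewidth]\label{thm:general}
Fix $h\ge5$. For $n,k\ge2$, let
\[
a=\min\left\{\log k,\ \tfrac13\log n\right\}\qquad\text{and}\qquad F(n,k)=a\log n-\tfrac32a^2 .
\]
\begin{enumerate}
\item[(i)] Every directed or undirected $n$-vertex graph $G$ with no $K_h$ minor and treewidth at most $k$ satisfies $\log\varphi(G)\le F(n,k)+O_h((\log n)^{5/3})$.
\item[(ii)] There is an $n$-vertex planar graph $G$ of treewidth at most $k$ with $\log\varphi(G)\ge F(n,k)-O(\log n\log\log n)$. It can be chosen to be directed acyclic, or to be undirected.
\end{enumerate}
\end{Theorem}

Note that $F(n,n)=\frac16(\log n)^2$. We also describe what happens when the coefficients are shorter than those in Theorem~\ref{thm:main}.

\begin{Theorem}[Dependence on the bit length]\label{thm:bits}
For all large $n$ and all $\beta\ge\log n$,
\[
\log\phipl(n,\beta)=\Theta\left(\min\{\beta,(\log n)^2\}\right).
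\]
Moreover, $\log\phipl(n,\beta)\le\frac23\beta+O(\log n)$. If $\beta=\omega(\log n)$ and $\beta\le\frac14(\log n)^2$, then $\log\phipl(n,\beta)\ge(\frac12-o(1))\beta$.
\end{Theorem}

\paragraph{Remarks:} (i) Our proof allows the constant $2/5$ in Theorem~\ref{thm:main} to be replaced by any constant above $7/18$. By Theorem~\ref{thm:bits}, it cannot be replaced by a constant below $1/4$. (ii) The two bounds of Theorem~\ref{thm:general} have the same leading term whenever $\log k=\omega((\log n)^{2/3})$.

\subsection{Significance of the main result}

\paragraph{\textit{Minor-closed classes:}} By Theorem~\ref{thm:general}, every proper minor-closed class that contains the planar graphs has parametric complexity $n^{(1/6+o(1))\log n}$. Thus a bounded number of handles or apex vertices does not change the leading term.

\paragraph{\textit{Treewidth:}} Gajjar \& Radhakrishnan~\cite{GR} ask how the complexity depends on treewidth, and they mention a lower bound of $n^{\Omega(\log k-\log\log n)}$ for pathwidth $k$. For planar graphs and $k=n^{\alpha}$, we now know the constant in the exponent. It equals $\alpha-\frac32\alpha^2$ up to $\alpha=1/3$, and then stays at $1/6$.

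\paragraph{\textit{Grids:}} Our extremal graphs are strips of width about $n^{1/3}$ and length about $n^{2/3}$. The directed square grid is not extremal: with $n$ vertices, it has complexity $n^{(1/8+o(1))\log n}$ (Corollary~\ref{cor:grid}).

\paragraph{\textit{Minimum cuts:}} Since our upper bound allows cycles, planar duality transfers both bounds to the parametric minimum $s$-$t$ cut problem in undirected planar graphs (Corollary~\ref{cor:cut}).

\subsection{Overview of our proof techniques}

\paragraph{\textit{Proof techniques for the lower bound:}} We use the recursive scheme of Carstensen and Mulmuley \& Shah. Each level of the recursion reads one more digit of $\lambda$ by means of a \emph{link}, and the cost of crossing a level depends linearly on the height at which the path enters. In~\cite{GR}, a level consists of a link and three copies of the previous level, and the link is made planar by turning its crossings into vertices. We make three changes.

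First, we use two copies instead of three. The copies move the path in opposite directions, which keeps the graph narrow. Second, a link with $W$ choices occupies only $W-1$ layers of a grid. The link of level $i$ occurs about $2^{m-i}$ times among $m$ levels, so we can afford $\min\{2^i,2^b\}$ choices at level $i$ in a strip of length about $2^m$ and width about $2^b$. This gives about $2^{bm-b^2/2}$ pieces on about $2^{m+b}$ vertices, and $m=2b$ is the best choice. (Doubling and unary encoding of digits already appear, without edge weights, in the alternation-free sequences of~\cite{GR}.) Third, the quantity that one level passes to the next is close to a known multiple of $\lambda$, and the weights need only dominate the difference. Hence they grow by just a polynomial factor per level.

\paragraph{\textit{Proof techniques for the upper bound:}} Gusfield's argument halves a path repeatedly, and each time it pays a factor proportional to the number of candidates for the middle vertex. Suppose that the paths have $\ell$ vertices, drawn from a set of size $\nu$. We show that, in an amortized sense, about $\ell$ candidates suffice in a minor-free graph. Alternatively, about $\nu/\ell$ candidates suffice, and $\nu$ can be halved along with $\ell$. If $\nu/\ell=2^b$, then we pay $2^b$ per halving until $\ell=2^b$, and $\ell$ per halving afterwards. The logarithm of the product is $b(\log n-2b)+b^2/2\le\frac16(\log n)^2$.

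In an acyclic graph, $\nu$ can be reduced by splitting a topological order. In the presence of cycles there is no such order, and we use a decomposition of each path at its heaviest edges instead (Lemma~\ref{lm:cover}).

\section{The planar construction}\label{sec:planar}

We describe our graphs by means of simple programs that have one register.

\begin{Definition}
An \emph{instruction} is a triple $(\sigma,\gamma,g)$, where $\sigma\in\{+1,-1\}$, $\gamma\in\mathbb Z$, and $g$ is a linear function of $\lambda$ with integer coefficients. A \emph{program} is a finite sequence of instructions. Given an input $\lambda$, the instructions act in order on a \emph{state} $(p,y)\in\mathbb Z^2$; we call $p$ the \emph{register} and $y$ the \emph{height}. The instruction $(\sigma,\gamma,g)$ computes the \emph{test value}
\[
z=g(\lambda)-\sigma p .
\]
If $z<0$, then it \emph{fires} and the state becomes $(p+\gamma,y+\sigma)$. Otherwise the state is unchanged. A run is \emph{$B$-safe} if $|z|>B|\gamma|$ at every instruction.
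\end{Definition}

Let $\Pi$ be a program with instructions $(\sigma_j,\gamma_j,g_j)$, $j=1,\dots,L$, and let $B$ be a positive integer. The graph $G(\Pi,B)$ has the integer points $(j,y)$ with $0\le j\le L$ and $|y|\le B$ as its vertices. We take $s=(0,0)$ and $t=(L,0)$. For $j\ge1$, the edges entering $(j,y)$ are
\begin{itemize}
\item a \emph{flat} edge from $(j-1,y)$, of weight $0$, and
\item a \emph{slanted} edge from $(j-1,y-\sigma_j)$, if this vertex exists, of weight $g_j(\lambda)+\gamma_jy$.
\end{itemize}
Each unit square contains one diagonal, so the straight-line drawing is planar. Using pairs of consecutive layers as bags, we see that the treewidth is at most $4B+1$.

\begin{Lemma}\label{lm:simulate}
Suppose that the run of $\Pi$ on input $\lambda$ from the state $(0,0)$ is $B$-safe, and that its heights $y_0,\dots,y_L$ satisfy $|y_j|\le B$ and $y_L=0$. Then the path through the vertices $(j,y_j)$ is the unique shortest $s$-$t$ path of $G(\Pi,B)$ at $\lambda$.
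\end{Lemma}

\begin{proof}
Let $p_j$ be the register after $j$ instructions, and let $z_j=g_j(\lambda)-\sigma_jp_{j-1}$. Define a potential
\[
\pi(j,y)=p_jy+\sum_{i\le j}\min\{z_i,0\}.
\]
Replace the weight $w$ of each edge $(u,v)$ by $w+\pi(u)-\pi(v)$. This changes the costs of all $s$-$t$ paths by the same amount.

Fix a vertex $(j,y)$ with $j\ge1$, and put $\zeta=z_j+\gamma_jy$. Since the run is $B$-safe, $\zeta$ is non-zero and has the sign of $z_j$. The difference $\Delta=\pi(j,y)-\pi(j-1,y)$ equals $\zeta$ if instruction $j$ fires, and $0$ otherwise. The new weights of the flat and slanted edges entering $(j,y)$ are $-\Delta$ and $\zeta-\Delta$. If the instruction fires, these are $-\zeta>0$ and $0$. If it does not, they are $0$ and $\zeta>0$. So all new weights are non-negative, and the path traced by the run is the only $s$-$t$ path of cost $0$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

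Fix integers $m\ge1$ and $W_1,\dots,W_m\ge2$, and define
\[
B=2\sum_{i=1}^mW_i,\qquad R_i=2W_i,\qquad N_i=R_{i+1}\cdots R_m,\qquad E_i=(16B)^{m-i}N_i .
\]
Thus $N_m=E_m=1$ and $E_{i-1}=16BR_iE_i$.

\subsection{Inductive definition of the inputs}

Given digits $d_i\in\{0,\dots,W_i-1\}$ for $1\le i\le m$, set $d_0=X_0=0$ and $X_i=R_iX_{i-1}+d_i$. We call $\lambda=X_m$ an \emph{admissible} input. Put $\theta_i=\lambda/N_i-X_i$. Then $\theta_m=0$ and $\theta_{i-1}=(d_i+\theta_i)/R_i$. By downward induction, $0\le\theta_i<\frac12$ for all $i$. Hence, for $1\le i\le m$,
\begin{equation}\label{eq:digits}
\lambda/N_i=R_iX_{i-1}+d_i+\theta_i,\qquad 0\le\theta_i<\tfrac12 .
\end{equation}
In particular $X_i=\floor{\lambda/N_i}$, so an admissible input determines its digits.

\subsection{Inductive construction of programs}

We define programs $\Pi_i(\sigma,D,A)$ for $0\le i\le m$, $\sigma\in\{+1,-1\}$ and $D,A\in\mathbb Z$. The task of this program is to add $DX_i$ to the register and $\sigma d_i$ to the height, provided that the register starts close to $A\lambda$.

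The program $\Pi_0(\sigma,D,A)$ is empty. For $i\ge1$, put
\[
K=8BE_i,\qquad A'=A-\sigma K/N_i,\qquad D_L=-\sigma KR_i,\qquad D_R=(\sigma K+D)R_i,
\]
and let
\[
\Pi_i(\sigma,D,A)=\Pi_{i-1}(+1,D_L,A)\ \circ\ \LINK\ \circ\ \Pi_{i-1}(-1,D_R,A').
\]
Here $\circ$ denotes concatenation, and $\LINK$ consists of the instructions $(\sigma,D,g_r)$ for $r=1,\dots,W_i-1$, where
\[
g_r(\lambda)=\sigma A'\lambda+K\left(r-\tfrac14\right).
\]
All coefficients are integers, because $K$ is divisible by $4$ and by $N_i$. Since $E_{i-1}=2KR_i$, we have
\begin{equation}\label{eq:D}
|D|\le E_i\quad\Longrightarrow\quad |D_L|,|D_R|\le E_{i-1}.
\end{equation}

\begin{mdframed}
\begin{center}\textbf{The Predicate $\Phi$}\end{center}
We say that $\Phi(i)$ holds if the following is true for every admissible $\lambda$, every $\sigma$, and all integers $D,A,p,y$ with $|D|\le E_i$ and $|p-A\lambda|\le E_i$. The run of $\Pi_i(\sigma,D,A)$ on input $\lambda$ from the state $(p,y)$
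\begin{enumerate}
\item[(i)] is $B$-safe,
\item[(ii)] ends in the state $(p+DX_i,\ y+\sigma d_i)$, and
\item[(iii)] keeps the height within $H_i=2(d_0+\dots+d_i)-d_i$ of $y$.
\end{enumerate}
\end{mdframed}

\begin{Lemma}[Main lemma]\label{lm:main}
The predicate $\Phi(i)$ holds for $i=0,1,\dots,m$.
\end{Lemma}

We first derive our lower bounds from this lemma, and prove it in Section~\ref{sec:mainlemma}.

\begin{Proposition}\label{prop:graph}
There is a planar directed acyclic graph $G$ with $\varphi(G)\ge\prod_iW_i$ that has at most $6B\sum_i2^{m-i}W_i$ vertices, treewidth at most $4B+1$, and integer coefficients of absolute value less than $(32B)^m\prod_iW_i$. With suitable weights, its underlying undirected graph also has at least $\prod_iW_i$ pieces.
\end{Proposition}

\begin{proof}
Let $\Pi=\Pi_m(+1,0,0)\circ\Pi_m(-1,0,0)$ and $G=G(\Pi,B)$. Run $\Pi$ on an admissible input from the state $(0,0)$. By $\Phi(m)$, the first half ends in $(0,d_m)$ and the second half ends in $(0,0)$. The run is $B$-safe, and its heights have absolute value at most $d_m+H_m\le B$. By Lemma~\ref{lm:simulate}, it traces the unique shortest path.

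Every program of level $i$ has the same length $L_i$, where $L_0=0$ and $L_i=2L_{i-1}+W_i-1$. The first $L_i$ instructions of $\Pi$ form a program $\Pi_i(+1,D,0)$, and $|D|\le E_i$ by~\eqref{eq:D}. By $\Phi(i)$, the shortest path visits $(L_i,d_i)$. So the $\prod_iW_i$ admissible inputs have distinct unique shortest paths, and each contributes its own piece.

The graph has $2L_m+1\le2\sum_i2^{m-i}W_i$ layers, each with $2B+1\le3B$ vertices. To bound the coefficients, note that $K/N_i=\frac12(16B)^{m-i+1}$. By downward induction on $i$, every program $\Pi_i(\sigma,D,A)$ occurring in $\Pi$ has $|D|\le E_i$, $|A|\le(16B)^{m-i}$ and, if $i\ge1$, $|A'|\le(16B)^{m-i+1}$. Thus the edges of its link have slopes of absolute value at most $(16B)^m$, and constant terms of absolute value at most $KW_i+BE_i<E_{i-1}$. Both are less than $E_0=(32B)^m\prod_iW_i$.

Finally, forget the directions and add the same large constant to all weights. On a bounded interval around the admissible inputs, the weights are now positive, and a shortest path must use the least possible number of edges. Such paths are exactly the directed $s$-$t$ paths, whose costs have all increased by the same amount.
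\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and of the lower bound in Theorem~\ref{thm:main}]
Let $x=\log n$, $m=\floor{x-a}$ and $b=\floor{a-\log(12x^2)}$. If $b<1$, then $F(n,k)=O(x\log x)$ and there is nothing to prove. Otherwise $1\le b\le m$, and we take $W_i=2^{\min\{i,b\}}$. Then $B\le2m2^b$ and $\sum_i2^{m-i}W_i\le m2^m$. So the graph of Proposition~\ref{prop:graph} has at most $12m^22^{m+b}\le n$ vertices, and its treewidth is at most $9m2^b\le k$. We pad it with isolated vertices. Also,
\[
\log\prod_iW_i=bm-\frac{b(b-1)}2=a(x-a)-\frac{a^2}2+O(x\log x)=F(n,k)+O(x\log x).
\]
This proves Theorem~\ref{thm:general}(ii). For $k=n$ we have $a=x/3$, and the bit length is at most
\[
m\log(32B)+\log\prod_iW_i\le\left(\frac29+\frac16\right)x^2+O(x\log x)=\frac7{18}x^2+O(x\log x).
\]
This is less than $\frac25x^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
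For the lower bounds, let $x=\log n$ and $b=\floor{x/4}$, take $W_i=2^b$ for all $i$, and let
\[
m=\floor{\min\left\{\frac{\beta}{2b+\log(64x)},\ \frac x2-\log(12x)\right\}}.
\]
For large $n$ we have $m\ge1$. The graph of Proposition~\ref{prop:graph} has at most $12m2^{m+2b}\le n$ vertices, its coefficients are less than $(64m4^b)^m\le2^\beta$ in absolute value, and it has at least $2^{bm}$ pieces. Now $bm=\Omega(\min\{\beta,x^2\})$, and if $\beta=\omega(x)$, then $bm=(1-o(1))\min\{\beta/2,x^2/8\}$.

The upper bound $O(x^2)$ is Gusfield's. The other upper bound is Jarn\'ik's argument for convex lattice polygons~\cite{Jar}. Let the pieces, from left to right, be $a_j\lambda+b_j$ for $0\le j\le J$. Their coefficients are integers of absolute value less than $M=n2^\beta$. The slopes $a_j$ decrease, and the breakpoints $(b_j-b_{j-1})/(a_{j-1}-a_j)$ increase. Hence the sequence $(b_j)$ first decreases and then increases. So the $J$ vectors $(a_{j-1}-a_j,\,b_j-b_{j-1})$ are distinct non-zero integer vectors of total $\ell_1$-length at most $6M$. Any $J$ such vectors have total length $\Omega(J^{3/2})$, and therefore $J=O(M^{2/3})$.
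\end{proof}

\subsection{Proof of the main lemma}\label{sec:mainlemma}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
The predicate $\Phi(0)$ holds because $d_0=X_0=0$. Let $i\ge1$ and assume $\Phi(i-1)$. Put $\varepsilon=p-A\lambda$, so that $|\varepsilon|\le E_i$. We follow the run through its three parts.

\paragraph{The left copy:} By~\eqref{eq:D} and $E_i\le E_{i-1}$, the induction hypothesis applies. The height increases by $d_{i-1}$, and the register becomes $p_1=p-\sigma KR_iX_{i-1}$. By~\eqref{eq:digits},
\begin{equation}\label{eq:residual}
p_1-A'\lambda=\varepsilon+\sigma K(d_i+\theta_i).
\end{equation}

\paragraph{The link:} Consider the $r$-th instruction of $\LINK$, and suppose that $u<r$ earlier instructions of $\LINK$ have fired. The register is $p_1+uD$. By~\eqref{eq:residual}, the test value is
\[
z=K\left(r-\tfrac14-d_i-\theta_i\right)-\sigma(\varepsilon+uD).
\]
The first term is at most $-K/4$ if $r\le d_i$, and at least $K/4$ if $r>d_i$. Here $K/4=2BE_i$. The second term has absolute value at most $W_iE_i<BE_i$. Hence $|z|>BE_i\ge B|D|$, and the instruction fires if and only if $r\le d_i$. So the link is $B$-safe, it changes the height monotonically by $\sigma d_i$, and it leaves $p_2=p_1+Dd_i$ in the register.

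\paragraph{The right copy:} By~\eqref{eq:residual},
\[
|p_2-A'\lambda|\le KW_i+W_iE_i\le KR_i\le E_{i-1}.
\]
Together with~\eqref{eq:D}, this lets us apply the induction hypothesis again. The height decreases by $d_{i-1}$, and the register becomes
\[
p-\sigma KR_iX_{i-1}+Dd_i+(\sigma K+D)R_iX_{i-1}=p+DX_i .
\]

All three parts are $B$-safe, which is property (i). The height has changed by $d_{i-1}+\sigma d_i-d_{i-1}=\sigma d_i$, which gives property (ii). Throughout the run, the height is within $d_{i-1}+d_i+H_{i-1}=H_i$ of $y$, which is property (iii).
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:general}(i). The upper bound in Theorem~\ref{thm:main} is the case $h=5$, $k=n$. Fix a directed graph $G$ as in the theorem, with $n$ large. Implied constants may depend on $h$. Put
\[
x=\log n,\qquad \kappa=x^{1/3},\qquad q=2^{\kappa},\qquad Q=2^{\kappa^2}.
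\]
Note that $Q^{\kappa}=n$ and $(O(\log n))^{\kappa}=n^{o(1)}$.

\subsection{Optimal paths and how to cut them}

We begin by normalizing the weights. We may assume $\varphi(G)\ge2$. Choose a point in the interior of each piece, and a compact interval $\Lambda$, free of negative cycles, that has these points in its interior. At each end of $\Lambda$, some vertex potential makes all weights non-negative. Interpolating linearly between these two potentials makes the weights non-negative throughout $\Lambda$. The weights remain linear, and the costs of all $s$-$t$ paths change by the same linear function.

Next, add small generic positive constants to the weights. Before this step, every shortest path at a chosen point has the slope of the corresponding piece, and a small perturbation creates no new shortest path there. So no slope is lost. We may therefore assume that \emph{all weights are positive on $\Lambda$, and distinct paths with the same ends have distinct cost functions.}

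A path is \emph{optimal} if it is the unique shortest path between its ends at some $\lambda\in\Lambda$. Such a $\lambda$ is a \emph{witness} for the path. The witnesses of a path form an interval, and each of them is a witness for all its subpaths. The \emph{interior} of a path is the set of its vertices other than its two ends.

\begin{Definition}
For real $\nu,\ell>0$, let $T(\nu,\ell)$ be the maximum, over vertices $u,v$ and vertex sets $U$ with $|U|\le\nu$, of the number of optimal $u$-$v$ paths whose interior lies in $U$ and has at most $\ell$ vertices.
\end{Definition}

Then $\varphi(G)\le T(n,n)$, and $T(\nu,\ell)\le1$ if $\nu<1$ or $\ell<1$. Part (a) of the next lemma is Gusfield's halving argument.

\begin{Lemma}\label{lm:cut}
Let $u,v$ be vertices and $S$ a set of vertices. Let $\cF$ be a family of paths that has at most $M$ members from any given vertex to any other.
\begin{enumerate}
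\item[(a)] For each integer $j\ge0$, at most $(2|S|+1)^jM$ optimal $u$-$v$ paths can be cut at vertices of $S$ into at most $2^j$ members of $\cF$.
\item[(b)] Let $\cP$ be a set of optimal $u$-$v$ paths, with at most $9q$ interior vertices \emph{marked} on each. Suppose that a subpath of $P\in\cP$ belongs to $\cF$ whenever its interior avoids $S$, and also whenever its interior avoids the marked vertices of $P$. Then $|\cP|\le n^{O(1)}(2|S|+1)^{\kappa}M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), write $M_j=(2|S|+1)^jM$ and use induction; the case $j=0$ is clear. At most $M\le M_{j-1}$ of the paths belong to $\cF$. Each of the others splits at some $z\in S$ into two optimal halves, each made of at most $2^{j-1}$ members of $\cF$. Fix $z$, choose a witness for each path that splits at $z$, and list these paths in the order of their witnesses. Since witnesses form intervals, the paths with a given first half are consecutive in the list, and so are the paths with a given second half. Each half takes at most $M_{j-1}$ values, and consecutive paths differ in at least one half. So the list has length at most $2M_{j-1}$. Summing over $z$ proves (a).

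For (b), take $P\in\cP$. For every marked vertex $w$, cut $P$ at the last interior vertex in $S$ at or before $w$, and at the first one at or after $w$, whenever these exist. This produces at most $18q+1$ segments. If the interior of a segment contains a marked vertex, then by construction it avoids $S$. So every segment belongs to $\cF$. Now apply (a) with $j=\lceil\log(18q+1)\rceil\le\kappa+6$, and use $|S|\le n$.
\end{proof}

\subsection{A recurrence for short paths}

The excluded minor and the treewidth are used only in this subsection. Let $H$ be an undirected graph with a linear order on its vertices. A vertex $u$ is \emph{strongly $r$-reachable} from $v$ if $u\le v$ and some $v$-$u$ path with at most $r$ edges has all its interior vertices greater than $v$. (This includes $u=v$.) The \emph{strong colouring number} $\col_r(H)$ is the least $c$ such that, in some order, at most $c$ vertices are strongly $r$-reachable from each vertex.

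\begin{Fact}[{van den Heuvel \emph{et al.}~\cite[Proposition 1.1 and Corollary 1.3]{HOQRS}}]\label{fact:col}
If $H$ has treewidth at most $k$, then $\col_r(H)\le k+1$. If $H$ has no $K_h$ minor, where $h\ge4$, then $\col_r(H)\le\binom{h-1}{2}(2r+1)$.
\end{Fact}

The next lemma is obtained by iterating an argument of Bousquet \emph{et al.}~\cite[Theorem 6]{BCEJM}; see also~\cite[Lemma B.1]{SCN}.

\begin{Lemma}\label{lm:balls}
Let $H$ have at most $\nu$ vertices, and let $r\ge1$ be an integer. There is a set $S$ of at most $Q\col_{4r}(H)$ vertices such that every ball of radius $r$ in $H-S$ has at most $\nu/Q$ vertices.
\end{Lemma}

\begin{proof}
Fix an order that attains $\col_{4r}(H)$. Call a vertex set \emph{large} if it has more than $\nu/Q$ vertices and induces a connected graph of diameter at most $2r$. Start with $S=\emptyset$. As long as some large set avoids $S$, choose such a set $X$ whose least vertex $v$ is as great as possible, and add to $S$ all vertices that are strongly $4r$-reachable from $v$.

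Suppose that a large set $Y$ avoids $S$ before this step and meets $X$. We claim that $Y$ meets $S$ after the step. This is clear if $v\in Y$. Otherwise $\min Y<v$, by the choice of $X$. Follow a shortest path in $H[X]$ from $v$ to a vertex of $X\cap Y$, and then a shortest path in $H[Y]$ to $\min Y$. Let $u$ be the first vertex on this walk that is smaller than $v$. Then $u$ is strongly $4r$-reachable from $v$. Since $u\notin X$, we have $u\in Y$, as claimed.

Hence the chosen sets $X$ are pairwise disjoint, and there are at most $Q$ steps. At the end, no ball of radius $r$ in $H-S$ is large.
\end{proof}

\begin{Lemma}\label{lm:short}
For $\nu,\ell\ge1$,
\[
T(\nu,\ell)\le n^{O(1)}\,\min\{\ell,k\}^{\kappa}\,\max\{T(\nu,\ell/q),\ T(\nu/Q,\ell)\}.
\]
\end{Lemma}

\begin{proof}
Let $u,v,U$ attain $T(\nu,\ell)$, and let $\cP$ be the set of paths counted. Apply Lemma~\ref{lm:balls}, with $r=\floor{\ell}$, to the undirected graph $H$ underlying $G[U]$. By Fact~\ref{fact:col}, $|S|=O(Q\min\{\ell,k\})$. On each path of $\cP$, mark every $(\floor{\ell/q}+1)$-th interior vertex. This uses at most $q$ marks.

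Consider a subpath of a path in $\cP$. If its interior avoids the marks, then the interior has at most $\ell/q$ vertices, all in $U$. If its interior is non-empty and avoids $S$, then the interior has at most $\ell$ vertices and lies in one of the at most $n$ balls of radius $r$ in $H-S$. So Lemma~\ref{lm:cut}(b) applies with $M=T(\nu,\ell/q)+nT(\nu/Q,\ell)$. The bound follows because $Q^\kappa=n$.
\end{proof}

\subsection{A recurrence for long paths}

We now show that an optimal path can be divided into few parts, each confined to a small set from a short list.

\begin{Lemma}\label{lm:cover}
Let $U$ be a set of at most $\nu$ vertices. There is a family $\cW$ of $n^{O(1)}$ vertex sets, each of size at most $\nu/q$, with the following property. On every optimal path whose vertices all lie in $U$, one can mark at most $8q$ vertices so that every stretch of consecutive unmarked vertices lies in a member of $\cW$.
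\end{Lemma}

If $G$ is acyclic, then short intervals in a topological order of $U$ form such a family. The proof below covers the general case.

\begin{proof}
Let $P$ be an optimal path in $U$ with witness $\lambda$, and let $d$ denote distance in $G$ at $\lambda$. We build the Cartesian tree of $P$, whose nodes are subpaths of $P$. The root is $P$. If a node $I$ has an edge, then we delete an edge $e_I$ of $I$ of largest weight $w_I$, and the two remaining subpaths are the children of $I$. The leaves are the single vertices of $P$, and for them we set $w_I=0$. For a node $I$ that runs from $u$ to $v$, and for $\tau\ge0$, define
\[
Z_\tau(I)=\{z\in V(G):\ d(u,z)+d(z,v)\le d(u,v)+\tau w_I\}.
\]
This set contains the vertices of $I$. If $I$ is a leaf, it contains no other vertex, since the weights are positive.

\begin{Claim}\label{cl:laminar}
If $J$ is a descendant of $I$, then $Z_\tau(J)\subseteq Z_\tau(I)$. If $I$ and $J$ are vertex-disjoint nodes and $\tau<\frac12$, then $Z_\tau(I)\cap Z_\tau(J)=\emptyset$.
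\end{Claim}

\begin{proof}[Proof of claim]
Let $I$ run from $u$ to $v$, and $J$ from $u'$ to $v'$. In the first case, $w_J\le w_I$ and $d(u,v)=d(u,u')+d(u',v')+d(v',v)$, so the triangle inequality gives the inclusion.

In the second case, say that $I$ precedes $J$. The edge deleted at their lowest common ancestor lies between them, and its weight $w>0$ is at least $w_I$ and $w_J$. As $P$ is a shortest path, $d(u,v')\ge d(u,v)+w+d(u',v')$. A vertex $z$ in both sets would give
\[
d(u,v')\le d(u,z)+d(z,v')\le d(u,v)+d(u',v')+2\tau w,
\]
which is a contradiction.
\end{proof}

\begin{Claim}\label{cl:round}
There is a family $\cY$ of $O(n^{10})$ vertex sets, independent of $P$ and $\lambda$, such that for every node $I$ and each $\tau\in\{0,\frac15\}$, some $Y_\tau(I)\in\cY$ satisfies $Z_\tau(I)\subseteq Y_\tau(I)\subseteq Z_{\tau+1/5}(I)$.
\end{Claim}

\begin{proof}[Proof of claim]
For the leaves, we put all singletons in $\cY$. Let $I$ be any other node, running from $u$ to $v$. Set
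\[
\eta=\frac{w_I}{10n},\qquad \tilde w_e=\min\left\{\floor{\frac{w_e(\lambda)}{\eta}},\,10n^2\right\},\qquad \Theta=\floor{\frac{d(u,v)+\tau w_I}{\eta}} .
\]
Since $d(u,v)\le(n-1)w_I$, we have $\Theta<10n^2$. Let $\tilde d$ denote distance under the integer weights $\tilde w$, and let
\[
Y_\tau(I)=\{z:\ \tilde d(u,z)+\tilde d(z,v)\le\Theta\}.
\]
This set contains $Z_\tau(I)$, because $\tilde d\le d/\eta$. Conversely, every $z\in Y_\tau(I)$ lies on a $u$-$v$ walk that has fewer than $2n$ edges and $\tilde w$-cost at most $\Theta$. Each edge of this walk has $\tilde w_e<10n^2$, and hence $w_e(\lambda)<\eta(\tilde w_e+1)$. So the true cost of the walk is at most $\eta(\Theta+2n)\le d(u,v)+(\tau+\frac15)w_I$.

It remains to count these sets. The set $Y_\tau(I)$ is determined by $u$, $v$, $\Theta$ and the vector $\tilde w$. Fix the edge $e_I$ and let $\lambda$ vary over $\Lambda$. Each ratio $w_e(\lambda)/w_{e_I}(\lambda)$ is monotone, being a ratio of positive linear functions. So each coordinate of $\tilde w$ changes at most $10n^2$ times, and $\tilde w$ takes $O(n^4)$ values. There are $O(n^6)$ choices for $u$, $v$, $\Theta$ and $e_I$.
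\end{proof}

Let $\cW$ consist of those sets of the form $Y\cap U$ or $(Y\setminus Y')\cap U$, with $Y,Y'\in\cY$, that have size at most $\nu/q$. To choose the marks, let $\mu(I)=|Z_{1/5}(I)\cap U|$, and define the \emph{rank} of $I$ to be $\floor{q\mu(I)/\nu}$. The root has rank at most $q$. By Claim~\ref{cl:laminar}, the ranks of two siblings add up to at most the rank of their parent.

In particular, a node of positive rank has at most one child of the same rank. So the nodes of positive rank are partitioned into maximal descending \emph{chains} of constant rank. A subtree whose root has rank $\rho\ge1$ meets at most $2\rho-1$ chains. This follows by induction on $\rho$, because the children of the last node of the top chain have ranks that are less than $\rho$ and add up to at most $\rho$.

We now partition $P$ into at most $8q$ blocks of consecutive vertices. If the root has rank $0$, then $P$ is a single block. Otherwise, a chain with first node $I$ and last node $J$ contributes at most four blocks:
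\begin{enumerate}
\item[(a)] the part of $I$ before $J$ and the part of $I$ after $J$, if non-empty;
\item[(b)] each child of $J$ that has rank $0$;
\item[(c)] $J$ itself, if it is a leaf.
\end{enumerate}
Every child of $J$ of positive rank starts a new chain, so these blocks do partition $P$.

A node $I'$ of rank $0$ lies in $Y_0(I')\cap U$, which has size at most $\mu(I')<\nu/q$. Next, consider a vertex in a block of type (a). It is a leaf disjoint from $J$, so Claim~\ref{cl:laminar} shows that it is outside $Z_{2/5}(J)$, and hence outside $Y_{1/5}(J)$. Thus the block lies in
\[
\bigl(Y_0(I)\setminus Y_{1/5}(J)\bigr)\cap U\ \subseteq\ \bigl(Z_{1/5}(I)\setminus Z_{1/5}(J)\bigr)\cap U .
\]
The set on the right has size $\mu(I)-\mu(J)<\nu/q$, since $I$ and $J$ have the same rank. So every block either is a single vertex or lies in a member of $\cW$. Marking the first vertex of each block completes the proof of Lemma~\ref{lm:cover}.
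\end{proof}

We combine this lemma with the standard fact that a small random set of vertices meets most long paths.

\begin{Lemma}\label{lm:long}
For $1\le\ell\le\nu$,
\[
T(\nu,\ell)\le n^{O(1)}\,(\nu/\ell)^{\kappa}\,\max\{T(\nu/q,\ell/q),\ T(\nu,\ell/Q)\}.
\]
\end{Lemma}

\begin{proof}
Let $u,v,U$ attain $T(\nu,\ell)$, and let $\cP_0$ be the set of paths counted. Put each vertex of $U$ in $S$ independently with probability $\min\{1,(Q/\ell)\ln(4n)\}$. Call a path of $\cP_0$ \emph{bad} if some $\floor{\ell/Q}+1$ consecutive interior vertices of it all avoid $S$. A given stretch of this length avoids $S$ with probability at most $1/(4n)$. So a given path is bad with probability at most $1/4$. By Markov's inequality, there is an outcome in which $|S|\le4Q(\nu/\ell)\ln(4n)$ and at most half of the paths are bad. Fix this outcome, and let $\cP$ be the set of paths in $\cP_0$ that are not bad.

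The interior vertices of each $P\in\cP$, if there are any, form an optimal path in $U$. Mark at most $8q$ of them as in Lemma~\ref{lm:cover}. In addition, mark every $(\floor{\ell/q}+1)$-th interior vertex. Now consider a subpath of $P$. If its interior avoids $S$, then the interior has at most $\ell/Q$ vertices, all in $U$. If its interior is non-empty and avoids the marks, then the interior has at most $\ell/q$ vertices and lies in a member of $\cW$. So Lemma~\ref{lm:cut}(b) applies with $M=T(\nu,\ell/Q)+|\cW|\,T(\nu/q,\ell/q)$. Finally, $(2|S|+1)^\kappa\le n^{O(1)}(\nu/\ell)^\kappa$ and $|\cP_0|\le2|\cP|$.
\end{proof}

\subsection{Solving the recurrences}

By a \emph{step} we mean one application of Lemma~\ref{lm:short} or Lemma~\ref{lm:long}, after which we pass to a pair of arguments that attains the maximum. The \emph{price} of a step is the logarithm of the factor in front of the maximum. When both arguments are at most $n$, every step has price $O(\kappa x)$. An argument can be divided by $Q$ at most $\kappa+1$ times before it drops below $1$. So in each of the two iterations below, the steps that divide an argument by $Q$ have total price $O(\kappa^2x)=O(x^{5/3})$.

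\begin{Claim}\label{cl:short}
Let $0\le b\le y\le x$. If $\nu\le n$, $\ell\le2^y$ and $\min\{\ell,k\}\le2^bQ$, then
\[
\log T(\nu,\ell)\le by-\frac{b^2}2+O(x^{5/3}).
\]
\end{Claim}

\begin{proof}
Apply Lemma~\ref{lm:short} until one of the arguments is less than $1$. Number the steps that divide the second argument by $q$ as $j=0,1,\dots$. At the start of step $j$, this argument lies between $1$ and $2^{y-j\kappa}$, so $j\le y/\kappa\le\kappa^2$. Since $\kappa^3=x$, the price of step $j$ is at most
\[
\kappa\min\{y-j\kappa,\ b+\kappa^2\}+O(x)\le\kappa\min\{y-j\kappa,\ b\}+O(x).
\]
The sum of these prices is at most $\kappa b+\int_0^y\min\{\xi,b\}\,d\xi+O(\kappa^2x)$, and the integral equals $by-b^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Start with $(\nu,\ell)=(n,n)$, and apply Lemma~\ref{lm:long} as long as
\begin{equation}\label{eq:continue}
\nu/\ell<\min\{\ell,k\}.
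\end{equation}
This condition holds at the start. The ratio $\nu/\ell$ starts at $1$, and each step either preserves it or multiplies it by $Q$. Hence~\eqref{eq:continue} implies $1<\ell\le\nu$, and the lemma is applicable. The process stops, because $\ell$ decreases geometrically.

Let $(\nu_*,\ell_*)$ be the last pair to which the lemma is applied. Put $b=\log(\nu_*/\ell_*)$ and $y=\log\ell_*$, so that $0\le b<\min\{y,\log k\}$. Since $\log\nu_*=y+b$, at most $(x-y-b)/\kappa+1$ steps divide both arguments by $q$. Each of them has price at most $\kappa b+O(x)$. So the total price of all steps is at most $b(x-y-b)+O(x^{5/3})$.

The pair $(\nu,\ell)$ at which we stop satisfies $\ell\le2^y$ and $\min\{\ell,k\}\le\nu/\ell\le2^bQ$. By Claim~\ref{cl:short},
\[
\log\varphi(G)\le\log T(n,n)\le b(x-y-b)+by-\frac{b^2}2+O(x^{5/3})=bx-\frac32b^2+O(x^{5/3}).
\]
On the interval $0\le b\le\log k$, the function $bx-\frac32b^2$ is largest at $b=\min\{\log k,x/3\}=a$, where it equals $F(n,k)$. This completes the proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:main}.
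\end{proof}

\section{Square grids and minimum cuts}

The \emph{directed square grid} of side $N$ has vertex set $\{0,\dots,N-1\}^2$, edges directed rightwards and upwards, source $(0,0)$ and sink $(N-1,N-1)$. Its complexity was shown to be $N^{\Theta(\log N)}$ in~\cite{GR}.

\begin{Corollary}\label{cor:grid}
The maximum number of pieces for the directed square grid of side $N$ is $N^{(1/2+o(1))\log N}$.
\end{Corollary}

\begin{proof}
Let $M_j$ be the maximum number of optimal paths between two vertices that are at most $2^j$ edges apart. For $j\ge1$, the middle vertices of such paths lie on an antidiagonal segment with at most $2^j$ vertices. By Lemma~\ref{lm:cut}(a), $M_j\le(2^{j+1}+1)M_{j-1}$. Hence $\log M_j\le j^2/2+O(j)$, and $j=\lceil\log(2N)\rceil$ gives the upper bound.

For the lower bound, apply Proposition~\ref{prop:graph} with $W_i=2^i$ and the largest $m$ such that $2m2^m\le N$. The graph has at most $N$ layers and at least $2^{m^2/2}$ pieces. Let $\delta_j$ be the number of instructions with $\sigma=-1$ among the first $j$. The map $(j,y)\mapsto(y+\delta_j,\ j-\delta_j-y)$ embeds the union of all $s$-$t$ paths in the grid. Join the image of $t$ to the sink by a path of weight $0$, and give all remaining edges a very large weight.
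\end{proof}

\begin{Corollary}\label{cor:cut}
Consider undirected planar graphs on $n$ vertices whose capacities are linear in $\lambda$, over an interval on which the capacities are non-negative. The maximum number of pieces of the value of the minimum $s$-$t$ cut is $n^{(1/6+o(1))\log n}$.
\end{Corollary}

\begin{proof}
We may work with connected graphs. In the undirected graph of Proposition~\ref{prop:graph}, both $s$ and $t$ lie on the outer face. Split this face by a curve from $s$ to $t$, and take the dual, merging parallel edges and deleting loops. The dual has $O(n)$ vertices, and its minimum cut between the two new faces has value $\Cost(\lambda)$. This gives the lower bound.

For the upper bound, fix an $s$-$t$ path $R$. By planar duality, the value of the minimum cut is the least weight of a closed walk in the dual that crosses $R$ an odd number of times. Take two copies of the dual, and let the edges that cross $R$ switch between the copies. The resulting graph is drawn on the double cover of the sphere branched at $s$ and $t$, which is again a sphere. After subdividing edges to make it simple, we have a planar graph on $O(n)$ vertices. The value of the minimum cut is the minimum, over the $O(n)$ dual vertices, of the distance between the two copies of that vertex. Each such distance has at most $n^{(1/6+o(1))\log n}$ pieces, by Theorem~\ref{thm:general}(i). A minimum of concave piece-wise linear functions has no more pieces than these functions have in total.
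\end{proof}

\section{Conclusion}

The leading term in the exponent is now known for planar graphs, but two finer questions remain open. The first concerns the next term, where our bounds are $-O(\log\log n)$ and $O((\log n)^{2/3})$. The latter arises from cutting paths into many segments at a time, and we do not expect it to be tight.

\begin{Conjecture}
$\phipl(n,\infty)\le n^{\frac16\log n+O(\log\log n)}$.
\end{Conjecture}

The second concerns the constants in the bit length. The infimum of the constants $c$ for which $c(\log n)^2$ bits suffice in Theorem~\ref{thm:main} lies between $1/4$ and $7/18$. When $\beta=\omega(\log n)$ and $\beta\le\frac14(\log n)^2$, the quantity $\phipl(n,\beta)$ lies between $2^{(1/2-o(1))\beta}$ and $2^{(2/3+o(1))\beta}$. We do not know the right constant in either case.

\end{document}
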